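# Identical quantizers are exactly optimal in large decentralized detection networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In decentralized detection with $N$ conditionally i.i.d. sensors, forcing all sensors to use the same quantizer is known to increase the error probability by at most a bounded factor. We prove that this factor tends to one whenever the log-likelihood ratio is atomless with connected support, and we find the exact asymptotics of the optimal error. Under nondegeneracy conditions the factor *equals* one for all large $N$. This covers one-bit sensors whose log-likelihood ratio has any smooth log-concave density, and in particular signals in Gaussian noise. For $k$-out-of-$N$ fusion under a hazard-ratio condition, and for unrestricted fusion in logistic noise, we prove that identical thresholds are optimal for every $N$.

## 1. Introduction

Hypotheses $H_0,H_1$ have fixed priors $\pi_0,\pi_1>0$. The observations of $N$ sensors are i.i.d. with law $P$ under $H_0$ and law $Q$ under $H_1$. We assume that $P$ and $Q$ are mutually absolutely continuous and put $L=\log(dQ/dP)$. Each sensor sends one of $D\ge2$ messages to a fusion center, which guesses the hypothesis.

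Let $E_N$ be the least error probability over all sensor and fusion rules, including randomized ones. A *threshold quantizer* $t=(t_1\le\dots\le t_{D-1})$ sends $d$ when $t_{d-1}<L\le t_d$, where $t_0=-\infty$ and $t_D=\infty$. Let $E_N^{\rm id}$ be the least error when all sensors use the same threshold quantizer. A basic question of the subject is how $E_N^{\rm id}$ compares with $E_N$.

### Previous results

* Tsitsiklis [1] proved that the error exponents agree, that is, $E_N^{\rm id}/E_N=e^{o(N)}$. Sanjari, Saldi, Gezici and Yüksel [2], whose paper prompted this one, prove existence of optimal policies. They also prove optimality of identical independent encoders for the exponent.
* Chen and Papamarcou [3] proved that $E_N^{\rm id}/E_N=O(1)$. This is the strongest general asymptotic comparison I know.
* Irving and Tsitsiklis [4] proved $E_2^{\rm id}=E_2$ for two one-bit sensors in Gaussian noise.
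* For discrete observations equality can fail [1], even for every even $N$ [5]. Gül [6] studies the worst-case loss over all models.

### New results

Our basic assumption is the following.

**(A)** The law of $L$ under $P$ has no atoms, and its support $J$ is an interval.

The assumptions of [2] on Euclidean observations imply (A). We need no moment condition.

Let $\Theta$ be the compact set of threshold quantizers with thresholds in the closure of $J$ in $[-\infty,\infty]$. Let $p_d(t),q_d(t)$ be the probabilities of cell $d$ under $P,Q$. Omitting null cells, define for $s\in[0,1]$
$$\ell_d=\log\frac{q_d}{p_d},\qquad M(s,t)=\sum_d p_d^{1-s}q_d^s,\qquad r_d=\frac{p_d^{1-s}q_d^s}{M(s,t)}.$$
Let $X_{s,t}$ take the value $\ell_d$ with probability $r_d$, and let $\sigma^2(s,t)$ be its variance. The *span* $h(t)$ is the largest $h>0$ such that all $\ell_d-\ell_1$ lie in $h\mathbb Z$. Put $h(t)=0$ if there is no such $h$.

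Let $m=\min M$, and let $\mathcal O$ be the set of minimizing pairs $(s,t)$. Finally put
$$g_s(z)=\min(e^{-sz},e^{(1-s)z}),\qquad G_s(h)=\min_z\ h\sum_{k\in\mathbb Z}g_s(z+kh),\qquad G_s(0)=\int g_s=\frac1{s(1-s)}.$$

**Theorem 1.** Under (A), $E_N^{\rm id}/E_N\to1$. More precisely,
$$E_N\sim E_N^{\rm id}\sim \frac{K\,m^N}{\sqrt N},\qquad K=\inf_{(s,t)\in\mathcal O}\frac{\pi_0^{1-s}\pi_1^s\,G_s(h(t))}{\sqrt{2\pi}\,\sigma(s,t)}>0.$$

For exact optimality we use two further conditions. Gradients and Hessians are always taken in $t$.

**(B)** Under $P$, $L$ has a positive $C^1$ density on the interior of $J$. For each $(s,t)\in\mathcal O$, the point $t$ is the only minimizer of $M(s,\cdot)$, and $\nabla^2M(s,t)$ is positive definite.

**(T)** For each $(s,t)\in\mathcal O$, the $D\times D$ matrix with rows $(\nabla\ell_d,\ \ell_d)$ is nonsingular.

Condition (T) is automatic when $D=2$, because $\ell_1',\ell_2'>0$ and $\ell_1<0<\ell_2$.

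**Theorem 2.** Assume (A) and (B).

(a) There is $c>0$ such that $E_N^{\rm id}\le(1+e^{-cN})E_N$ for all large $N$.

(b) If (T) also holds, then for all large $N$ we have $E_N^{\rm id}=E_N$, and in every optimal system of threshold quantizers all the quantizers are equal.

**Proposition 3.** If the density of $L$ under $P$ is positive, $C^1$ and log-concave on the interior of the interval $J$, then (B) holds for every $D$.

Two examples are a Gaussian mean shift in any dimension, where $L$ is Gaussian, and energy detection with at least two degrees of freedom, where $L$ is an affine function of a $\chi^2$ variable. In both, for every signal strength and prior, **identical one-bit sensors are exactly optimal once $N$ is large**. For any larger message alphabet their relative loss is at most exponentially small.

The last theorem holds for every $N$. The *$k$-out-of-$N$ rule* decides $H_1$ when at least $k$ sensors send the upper message.

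**Theorem 4.** Let $D=2$ and assume (A). Suppose that $u_+(t)=\ell_2(t)-t$ is strictly decreasing and $u_-(t)=t-\ell_1(t)$ is strictly increasing on the interior of $J$. This holds for every $C^1$ strictly log-concave density of $L$.

(a) For all $1\le k\le N$ and all priors, identical thresholds minimize the error of the $k$-out-of-$N$ rule over all sensor rules.

(b) For a constant signal in logistic noise, $E_N^{\rm id}=E_N$ for all $N$, all priors and all signal strengths.

**Assumption (A) cannot simply be dropped.** The following example uses the parity effect of [5]. Take $D=2$, equal priors, a small $\delta>0$, and
$$P=(\tfrac34,\ \tfrac14-\delta,\ \delta),\qquad Q=(\tfrac14,\ \tfrac34-4\delta,\ 4\delta).$$
For large $N$ the best identical quantizer isolates the first letter. For even $N$ its error equals that of a majority vote of $N-1$ sensors. This is at most $3\theta/2$, where $\theta$ is the $Q$-probability that $H_0$ wins that vote by one.

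Now let the last sensor instead overturn such a vote when it sees the third letter. This saves $\frac12(4\delta-3\delta)\theta$. Hence $E_N\le(1-\delta/3)E_N^{\rm id}$ for all large even $N$.

### The main idea

With the fusion rule frozen, slightly spreading the sensors' thresholds increases the error. But spreading also lets the fusion center break near-ties, and this gain can be of first order.

We show that the gain is essentially no larger than that of a *random common shift* of all the thresholds. A common shift produces the same change in the total log-likelihood ratio with displacements $N$ times smaller. It therefore avoids the cost in $\prod_i M(s,t^i)$ that spreading must pay.

## 2. Preliminaries

The letters $c,C$ denote positive constants independent of $N$, which may change from line to line. We use three standard facts.

* **Berry–Esseen** [7, Ch. XVI]. Consider a sum of $N$ independent variables with uniformly bounded third absolute moments and total variance at least $cN$. Its distribution function is within $C/\sqrt N$ of the normal one with the same mean and variance. In particular, every unit interval has probability at most $C/\sqrt N$.
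* **Local limit theorem** [8, §3.5]. Let $S_N$ be a sum of $N$ independent copies of a centered, nonconstant $X_{s,t}$. If $h>0$, then $\sqrt{2\pi N}\sigma\Pr(S_N=z)\to h$, uniformly for bounded $z\in N\ell_1+h\mathbb Z$. If $h=0$, then $\sqrt{2\pi N}\sigma\Pr(S_N\in I)\to|I|$ for every bounded interval $I$.
* **Negative association** [9]. Let $(\xi_i)$ be a uniformly random permutation of fixed real numbers. If the functions $\phi_i\ge0$ are all nondecreasing, or all nonincreasing, then $\mathbb E\prod\phi_i(\xi_i)\le\prod\mathbb E\phi_i(\xi_i)$.

**Reduction to thresholds.** This step is standard (see [2]). Conditioning removes any randomization. With all other rules fixed, a sensor's cost of sending $d$ is affine in $e^L$. So, after relabeling messages, some threshold quantizer is a best response.

Thus $E_N$ is the minimum over $\mathbf t=(t^1,\dots,t^N)\in\Theta^N$ of the continuous function
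$$\mathcal E(\mathbf t)=\sum_{x\in\{1,\dots,D\}^N}\min\Big(\pi_0\prod_ip_{x_i}(t^i),\ \pi_1\prod_iq_{x_i}(t^i)\Big).$$
We call a minimizer an *optimal system*.

**Tilting.** As in Bahadur and Rao [10], for $0<s<1$,
$$\mathcal E(\mathbf t)=\pi_0^{1-s}\pi_1^s\prod_iM(s,t^i)\cdot\mathbb E\,g_s(T),\qquad T=z_0+\sum_iX_{s,t^i}.\tag{1}$$
Here $z_0=\log(\pi_1/\pi_0)$ and the summands are independent. Also $\mathbb EX_{s,t}=\partial_s\log M(s,t)$.

For $s\in[\varepsilon,1-\varepsilon]$ we have $r_d\le e^{-\varepsilon|\ell_d|}/m$. Hence each moment of $X_{s,t}$ is bounded and continuous on $[\varepsilon,1-\varepsilon]\times\Theta$.

**The set $\mathcal O$.** The function $M$ is continuous and positive, and it equals $1$ at $s=0,1$. For $0<s<1$, splitting a cell into two non-null intervals strictly decreases $M$, by Hölder's inequality. So $m<1$ and $\mathcal O$ is a compact subset of $(0,1)\times\Theta$. At each point of $\mathcal O$ no cell is null, and
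$$\ell_1<t_1<\ell_2<\dots<t_{D-1}<\ell_D,\qquad \mathbb EX_{s,t}=0,\qquad\sigma>0.$$
Since $h$ and $\sigma$ are bounded on $\mathcal O$, we have $K>0$. By (1), $E_N\le m^N$.

## 3. Proof of Theorem 1

### Upper bound

Fix $(s,t)\in\mathcal O$. Define $t(\varepsilon)$ by moving $t_1$ so that $p_1$ increases by $\varepsilon$. By (A), $t_1(\varepsilon)$ is continuous near $\varepsilon=0$, and $dq_1/d\varepsilon=e^{t_1(\varepsilon)}$. So $M$, $r_d$ and $\ell_d$ are $C^1$ in $\varepsilon$. At $\varepsilon=0$,
$$\dot M=0,\qquad \dot\ell_1=\frac{e^{t_1}-e^{\ell_1}}{q_1}>0,\qquad \dot\ell_2=\frac{e^{\ell_2}-e^{t_1}}{q_2}>0.$$
Put $a=r_1\dot\ell_1+r_2\dot\ell_2>0$.

Give every sensor the quantizer $t(y/N)$, with $y$ in a bounded set. Then $M(s,t(y/N))^N\sim m^N$.

Consider a message vector whose empirical distribution is within $N^{-1/3}$ of $r$. The perturbation multiplies its tilted probability by $1+o(1)$, because $\sum_d\dot r_d=0$. It changes the value of $T$ by $ay+o(1)$. All other message vectors together have tilted probability $o(N^{-1/2})$, both before and after the perturbation.

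Since $g_s\le1$ and $\log g_s$ is Lipschitz, the error is
$$\pi_0^{1-s}\pi_1^s\,m^N\Big[(1+o(1))\,\mathbb E\,g_s(z_0+ay+S_N)+o(N^{-1/2})\Big],$$
uniformly in $y$.

If $h=0$, take $y=0$. If $h>0$, choose $y\in[0,h/a]$ so that $z=z_0+ay+N\ell_1$ attains the minimum defining $G_s(h)$. The local limit theorem, with tails controlled by Berry–Esseen, shows that the bracket is $(1+o(1))G_s(h)/(\sqrt{2\pi N}\sigma)$. Therefore
$$\limsup\sqrt N\,m^{-N}E_N^{\rm id}\le K.\tag{2}$$

### Lower bound

Take an optimal system for each $N$, and put $\Lambda(s)=\sum_i\log M(s,t^i)$. This function is convex and vanishes at $0$ and $1$. By (1), Chebyshev's inequality and $g_s(z)\ge e^{-|z|}$,
$$E_N\ge\exp\big(\Lambda(s)-|\Lambda'(s)|-C_\varepsilon\sqrt N\big),\qquad s\in[\varepsilon,1-\varepsilon].\tag{3}$$

**Choosing the tilt.** Fix $\varepsilon<1/2$ so small that $M(\varepsilon,\cdot)$ and $M(1-\varepsilon,\cdot)$ are at least $m^{1/4}$ on $\Theta$. If $\Lambda'(\varepsilon)\ge0$, convexity gives $\Lambda'(\varepsilon)\le-2\Lambda(\varepsilon)$. Then (3) gives $E_N\ge m^{3N/4}e^{-C\sqrt N}$, which is false for large $N$.

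So $\Lambda'(\varepsilon)<0$, and likewise $\Lambda'(1-\varepsilon)>0$. Choose $s_N\in(\varepsilon,1-\varepsilon)$ with $\Lambda'(s_N)=0$, and put
$$R_N=\sum_i\log\frac{M(s_N,t^i)}m.$$
Every term is nonnegative, and (3) gives $R_N=O(\sqrt N)$.

**A limiting measure.** Any subsequence has a further subsequence along which $s_N\to s$ and the empirical measure of the $t^i$ converges weakly to some $\nu$. Since $R_N/N\to0$, we have $(s,t)\in\mathcal O$ for all $t\in\operatorname{supp}\nu$.

Form $T$ with the tilt $s_N$. Its mean is $z_0$, and
$$\operatorname{Var}(T)/N\to\bar\sigma^2:=\int\sigma^2(s,t)\,\nu(dt)>0.$$
Choose $t^*\in\operatorname{supp}\nu$ with $\sigma(s,t^*)\ge\bar\sigma$, and put $h=h(t^*)$.

Let $\mu_N$ be $\sqrt{2\pi N}\,\bar\sigma$ times the law of $T$. By Berry–Esseen, the $\mu_N$-masses of unit intervals are uniformly bounded. Pass to a vague limit $\mu$. Integrals of continuous, rapidly decaying functions then converge. Berry–Esseen also gives
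$$\mu([-R,R])=2R+O(1)\quad\text{as }R\to\infty.\tag{4}$$

**Periodicity of $\mu$.** Let $h'=h$ if $h>0$, and let $h'$ be any real number if $h=0$. We claim that $\mu$ is invariant under translation by $h'$.

Let $\chi_i$ be the characteristic function of $X_{s_N,t^i}$. Let $\phi$ be a Schwartz function whose Fourier transform is supported in $[-R,R]$. Fourier inversion gives
$$\Big|\int\big(\phi(z+h')-\phi(z)\big)\,\mu_N(dz)\Big|\le C_\phi\sqrt N\int_{-R}^R|e^{\mathrm ih'\xi}-1|\prod_i|\chi_i(\xi)|\,d\xi.\tag{5}$$

For large $N$, at least half of the pairs $(s_N,t^i)$ lie in a fixed small neighborhood of $\mathcal O$. For these,
$$|\chi_i(\xi)|^2\le1-c(1-\cos a_i\xi),\qquad a_i=\ell_2(t^i)-\ell_1(t^i)\in[c,C].$$
Hölder's inequality applied to these factors gives $\int_{-R}^R\prod_i|\chi_i|\le C_R/\sqrt N$.

Fix $\theta>0$. The set where $|e^{\mathrm ih'\xi}-1|<\theta$ therefore contributes at most $C_\phi C_R\theta$ to (5). On the remaining compact set, the characteristic function of $X_{s,t^*}$ has modulus less than $1$, by the definition of the span. A positive fraction of the $t^i$ lie in any given neighborhood of $t^*$, so $\prod_i|\chi_i|$ is exponentially small on that set.

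Thus the left side of (5) tends to zero. Such $\phi$ are dense in Schwartz space and $\mu$ is tempered, so the claim follows.

**Conclusion.** If $h=0$, then (4) shows that $\mu$ is Lebesgue measure. If $h>0$, it shows that $\mu([0,h))=h$, and we have
$$\int g_s\,d\mu=\int_{[0,h)}\sum_kg_s(z+kh)\,\mu(dz).$$
In both cases $\int g_s\,d\mu\ge G_s(h)$. By (1), along our subsequence,
$$\lim\sqrt N\,m^{-N}e^{-R_N}E_N=\frac{\pi_0^{1-s}\pi_1^s}{\sqrt{2\pi}\,\bar\sigma}\int g_s\,d\mu\ge K.$$
Together with (2), $R_N\ge0$ and $E_N\le E_N^{\rm id}$, this proves Theorem 1. It also shows that
$$R_N\to0\tag{6}$$
for every sequence of optimal systems. ∎

## 4. Proof of Theorem 2

Take any sequence of optimal systems $\mathbf t$ with $N\to\infty$. It suffices to prove the conclusions along a subsequence, with $c$ allowed to depend on the subsequence. So assume $s_N\to s$.

By (6) and (B), $\max_i|t^i-t^*|\to0$, where $t^*$ is the minimizer of $M(s,\cdot)$. Put
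$$\bar t=\frac1N\sum_it^i,\qquad\delta_i=t^i-\bar t,\qquad\eta^2=\sum_i|\delta_i|^2.$$
The functions $\log M(s_N,\cdot)$ are uniformly strongly convex near $t^*$, and $\sum_i\delta_i=0$. Hence
$$R_N\ge N\log\frac{M(s_N,\bar t)}m+c\eta^2.$$
So $\eta\to0$ and $M(s_N,\bar t)^N\sim m^N$. We may assume $\eta>0$ along the sequence, since otherwise there is nothing to prove.

Quantities written without arguments are evaluated at $(s,t^*)$. For a probability vector $\rho$ on the messages, write $\mathbb E_\rho$ and $\operatorname{Cov}_\rho$ for the mean and covariance over $d\sim\rho$. Put
$$\kappa=\mathbb E_r\nabla\ell,\qquad\Gamma=\operatorname{Cov}_r(\nabla\ell),\qquad H=\nabla^2\log M\succ0,\qquad\beta=\tfrac12s(1-s).$$
Raising an endpoint of cell $d$ raises $\ell_d$ at a positive rate, so $\kappa\ne0$. From $\nabla\log M=0$ we get
$$\mathbb E_r\nabla\log p=-s\kappa,\qquad\mathbb E_r\nabla\log q=(1-s)\kappa.\tag{7}$$

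### Step 1. Freezing the fusion rule

The *type* $n=(n_1,\dots,n_D)$ of a message vector $x$ counts the occurrences of each message. Write $\rho=n/N$, and let $\mathbb E_n$ denote the average over all $x$ of type $n$.

Consider the identical system $(\bar t,\dots,\bar t)$, and let $\bar E$ be its error. In this system let $A_n$ be the joint probability of type $n$ and $H_0$, and $B_n$ that of type $n$ and $H_1$. Put
$$\tau_n=\log\frac{B_n}{A_n},\qquad e_n=\frac{\min(A_n,B_n)}{\bar E},\qquad w_n=\frac{A_n^{1-s_N}B_n^{s_N}}{\bar E}.$$
Then $\sum_n e_n=1$ and $e_n\le w_n$.

By Theorem 1, $\bar E\ge cm^N/\sqrt N$. So $w_n$ is at most $C\sqrt N$ times the multinomial probability of $n$ under $r(s_N,\bar t)$. Berry–Esseen and Hoeffding's inequality give, for all $y\ge0$, fixed $\varepsilon>0$ and large $N$,
$$\sum_{|\tau_n|\le y}w_n\le C(1+y),\qquad\sum_{|\rho-r|>\varepsilon}w_n\le e^{-c_\varepsilon N}.\tag{8}$$

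For any system $\mathbf t'$ with all quantizers near $t^*$, define
$$U(x)=\sum_i\log\frac{p_{x_i}(t'^{\,i})}{p_{x_i}(\bar t)},\qquad V(x)=\sum_i\log\frac{q_{x_i}(t'^{\,i})}{q_{x_i}(\bar t)},\qquad Z=V-U.$$
Use $\mathbf t'$ with the frozen rule "decide $H_1$ if and only if $\tau_n\ge0$". The resulting error, divided by $\bar E$, is
$$\operatorname{Fix}(\mathbf t')=\sum_{\tau_n\ge0}e_n\mathbb E_ne^U+\sum_{\tau_n<0}e_n\mathbb E_ne^V.$$
The gain from re-optimizing the fusion rule is $\operatorname{Gain}(\mathbf t')=\operatorname{Fix}(\mathbf t')-\mathcal E(\mathbf t')/\bar E\ge0$.

Define the hinge functions
$$k_n(z)=\begin{cases}(-z-\tau_n)_+,&\tau_n\ge0,\\(z+\tau_n)_+,&\tau_n<0.\end{cases}$$
They are convex, and they satisfy
$$k_n(\lambda z)\le\lambda k_n(z)\quad(0\le\lambda\le1),\qquad k_n(z)\le|z|\,\mathbf 1\{|\tau_n|\le|z|\}.\tag{9}$$

Under $\mathbf t'$, the posterior log-odds at $x$ equal $\tau_n+Z$. The frozen rule is suboptimal at $x$ exactly when $k_n(Z)>0$, and in that case $k_n(Z)=|\tau_n+Z|\le|Z|$. The loss at such an $x$ is the absolute difference of its two joint probabilities.

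For $A,B>0$, the mean value theorem gives $|A-B|=A^{1-s_N}B^{s_N}|\log(B/A)|\,e^\xi$ for some $|\xi|\le|\log(B/A)|$. Therefore
$$\operatorname{Gain}(\mathbf t')=\sum_nw_n\,\mathbb E_n[\omega\,k_n(Z)],\qquad\text{where }|\log\omega(x)|\le2(|U|+|V|).\tag{10}$$

Put $\Delta=1-\mathcal E(\mathbf t)/\bar E\ge0$. Optimality of $\mathbf t$ says that
$$\operatorname{Gain}(\mathbf t')\le\Delta+\operatorname{Fix}(\mathbf t')-1,\quad\text{with equality for }\mathbf t'=\mathbf t.\tag{11}$$

### Step 2. Permutation sums

**Lemma 5.** Let $a_1,\dots,a_D\in\mathbb R^{D-1}$ have norm at most $1$, and let $S=\sum_ia_{x_i}\cdot\delta_i$. For every type $n$ and every real $\lambda$,
$$\mathbb E_nS=0,\qquad\mathbb E_nS^2=\frac N{N-1}\sum_i\delta_i^{\mathsf T}\operatorname{Cov}_\rho(a)\,\delta_i,\qquad\mathbb E_ne^{\lambda S/\eta}\le e^{C\lambda^2}.$$

*Proof.* Since $\sum_i\delta_i=0$, we may subtract $\mathbb E_\rho a$ from every $a_d$. This gives the mean. For $i\ne j$, the cross-covariance of $a_{x_i}$ and $a_{x_j}$ is $-\operatorname{Cov}_\rho(a)/(N-1)$, which gives the second moment.

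For the last bound, split $S$ into $2(D-1)$ sums, according to the coordinate and the sign of that coordinate of $\delta_i$. Negative association and Hoeffding's lemma bound the moment generating function of each sum. Hölder's inequality combines these bounds. ∎

For $\mathbf t'=\mathbf t$, each of $U,V$ is a bounded multiple of such a sum, plus a remainder that is $O(\eta^2)$ uniformly in $x$. So for each fixed $\lambda$,
$$\mathbb E_ne^{\lambda(|U|+|V|)/\eta}\le C_\lambda\quad\text{for all }n.\tag{12}$$
Since $\mathcal E(\mathbf t)/\bar E\ge\sum_ne_n\mathbb E_ne^{-|U|-|V|}$, it follows that
$$\Delta\le C\eta.\tag{13}$$

We also need a comparison for hinges. Let $\Xi$ have density $\frac12e^{-|z|}$. If a random variable $W$ satisfies $\mathbb Ee^{|W|/\theta}\le C_0$, then
$$\mathbb Ek_n(W)\le C_0\theta e^{-|\tau_n|/\theta}\le\mathbb Ek_n(2C_0\theta\,\Xi).\tag{14}$$
The first inequality uses $z_+\le\theta e^{z/\theta}$. The second uses $\mathbb Ek_n(b\Xi)=\frac b2e^{-|\tau_n|/b}$ for $b>0$.

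### Step 3. The cost of a perturbation under the frozen rule

Let $\alpha=\sum_{\tau_n\ge0}e_n$. By (8), the weights $e_n$ concentrate at $\rho=r$.

*Common shifts.* Fix a vector $v$. For $|y|\le1$, let $\mathbf t_{y,v}$ give every sensor the quantizer $\bar t+yv/N$. For this system, uniformly in $n$ and $y$,
$$U=y\,\mathbb E_\rho\nabla\log p(\bar t)\cdot v+O(y^2/N),$$
and similarly for $V$. In particular,
$$Z=y\big(\mathbb E_\rho\nabla\ell\cdot v+o(1)\big),\qquad\omega=e^{O(|y|)}.\tag{15}$$
Expanding the exponentials and using (7) gives
$$\operatorname{Fix}(\mathbf t_{y,v})=1+b_vy+\tfrac12\big[\alpha s^2+(1-\alpha)(1-s)^2\big](\kappa\cdot v)^2y^2+o(1)y^2+O(|y|^3).$$
Here $b_v$ is linear in $v$, does not depend on $y$, and equals $(1-s-\alpha)\,\kappa\cdot v+o(1)$.

By (11) and (13), $\operatorname{Fix}(\mathbf t_{y,v})\ge1-o(1)$. Taking small fixed $y$ of both signs shows that $b_v\to0$. Hence $\alpha\to1-s$, and
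$$\operatorname{Fix}(\mathbf t_{y,v})=1+b_vy+\big(\beta(\kappa\cdot v)^2+o(1)\big)y^2+O(|y|^3).\tag{16}$$

*The optimal system.* For $\mathbf t'=\mathbf t$, Taylor's theorem, Lemma 5 and (12) give, uniformly in $n$,
$$\mathbb E_ne^U=1+\tfrac12\sum_i\delta_i^{\mathsf T}H_p(\rho)\,\delta_i+o(\eta^2),\qquad H_p(\rho)=\mathbb E_\rho\nabla^2\log p+\operatorname{Cov}_\rho(\nabla\log p).$$
The same holds for $V$, with $q$ in place of $p$.

Put $\psi_d=(1-s)\log p_d+s\log q_d$. Then $H=\mathbb E_r\nabla^2\psi+\operatorname{Cov}_r(\nabla\psi)$. Expanding the covariance gives
$$(1-s)H_p(r)+sH_q(r)=H+s(1-s)\Gamma.$$
Consequently
$$\operatorname{Fix}(\mathbf t)=1+\beta\sum_i\delta_i^{\mathsf T}\Gamma\delta_i+\tfrac12\sum_i\delta_i^{\mathsf T}H\delta_i+o(\eta^2).\tag{17}$$

### Step 4. Common shifts control the hinges

Fix a small $\varepsilon>0$. In Steps 4–6, $c$ and $C$ do not depend on $\varepsilon$, and $N$ is large in terms of $\varepsilon$. Call $n$ *typical* if $|\rho-r|\le\varepsilon$, and put
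$$F(y)=\sum_{n\text{ typical}}w_nk_n(y).$$

Use the system $\mathbf t_{y,v}$ with $v=\kappa/|\kappa|^2$ and $|y|\le\varepsilon$. For typical $n$, (15) gives $Z=y(1+O(\varepsilon))$ and $\omega\ge1-C\varepsilon$. By (9), for a large enough constant $C_1$,
$$k_n\big((1-C_1\varepsilon)y\big)\le(1-3\varepsilon)\,\omega\,k_n(Z).$$
Sum this with weights $w_n$, apply (10), (11) and (16), and rescale $y$. For $|y|\le\varepsilon/2$ we obtain
$$F(y)\le(1-3\varepsilon)\Delta+b'y+(\beta+C\varepsilon)y^2,$$
where $b'$ is bounded and does not depend on $y$.

By (8) and (9), $F(y)\le C|y|(1+|y|)$ for all $y$. So the last inequality holds for all real $y$ once $C_\varepsilon y^4$ is added to its right side. Hence every centered random variable $W$ satisfies
$$\mathbb EF(W)\le(1-3\varepsilon)\Delta+(\beta+C\varepsilon)\mathbb EW^2+C_\varepsilon\mathbb EW^4.\tag{18}$$

### Step 5. Spreading is dominated by a random common shift

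In Steps 5 and 6, $U,V,Z,\omega$ refer to the optimal system $\mathbf t$. The law of $Z$ under $\mathbb E_n$ depends on $n$. To apply (18), we dominate it by a law that does not.

Let $x_1',\dots,x_N'$ be i.i.d. with law $r$, and put $Z'=\sum_i\nabla\ell_{x_i'}\cdot\delta_i$. Then
$$\mathbb EZ'=0,\qquad\mathbb EZ'^2=\sum_i\delta_i^{\mathsf T}\Gamma\delta_i\le C\eta^2,\qquad\mathbb EZ'^4\le C\eta^4.$$

Fix a typical $n$. Given $x'$, choose $x$ uniformly among the vectors of type $n$ nearest to $x'$ in Hamming distance. The law of $(x,x')$ is invariant under simultaneous permutations of the coordinates. Therefore $x$ is uniform on its type class, and there are vectors $\zeta_1,\dots,\zeta_D$ such that
$$\mathbb E[\nabla\ell_{x_i'}\mid x]=\nabla\ell_{x_i}+\zeta_{x_i}\quad\text{for all }i.$$

The expected Hamming distance is at most $C\varepsilon N$, and every $n_d$ is at least $cN$. By the same symmetry, $\Pr(x_i'\ne x_i\mid x)\le C\varepsilon$. Thus $|\zeta_d|\le C\varepsilon$.

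It follows that $W=Z-\mathbb E[Z'\mid x]$ is a permutation sum with coefficients $O(\varepsilon)$, plus a remainder $O(\eta^2)$. Lemma 5 gives $\mathbb E_ne^{|W|/(\varepsilon\eta)}\le C$. Write
$$Z=(1-\varepsilon)\,\frac{\mathbb E[Z'\mid x]}{1-\varepsilon}+\varepsilon\,\frac W\varepsilon .$$
Convexity of $k_n$, conditional Jensen and (14) yield
$$\mathbb E_nk_n(Z)\le(1-\varepsilon)\,\mathbb Ek_n\Big(\frac{Z'}{1-\varepsilon}\Big)+\varepsilon\,\mathbb Ek_n(C\eta\,\Xi).$$
Both variables on the right are centered, and their laws do not depend on $n$. Summing over $n$ and applying (18) gives
$$\sum_{n\text{ typical}}w_n\mathbb E_nk_n(Z)\le(1-3\varepsilon)\Delta+\beta\sum_i\delta_i^{\mathsf T}\Gamma\delta_i+C\varepsilon\eta^2+o(\eta^2).\tag{19}$$

### Step 6. The main inequality, and part (a)

We first remove $\omega$ from (10). Put $Y=|U|+|V|$. If $\omega>1+\varepsilon$ and $k_n(Z)>0$, then $Y\ge\max(\varepsilon/4,|\tau_n|)$. For large $N$ we also have $\omega k_n(Z)\le e^{3Y}\le e^{Y/\eta}$. By (12) with $\lambda=3$,
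$$\mathbb E_n\big[\omega k_n(Z);\ \omega>1+\varepsilon\big]\le Ce^{-\varepsilon/(4\eta)}e^{-|\tau_n|}.$$
By (8), the sum of these terms with weights $w_n$ is $o(\eta^2)$. Hence
$$\operatorname{Gain}(\mathbf t)\le(1+\varepsilon)\sum_nw_n\mathbb E_nk_n(Z)+o(\eta^2).$$

On the left, substitute the equality in (11) and the expansion (17). On the right, use (19). The terms containing $\Gamma$ cancel up to $C\varepsilon\eta^2$, and we are left with
$$2\varepsilon\Delta+\tfrac12\sum_i\delta_i^{\mathsf T}H\delta_i\le C\varepsilon\eta^2+o(\eta^2)+2\mathcal R,\qquad\mathcal R:=\sum_{n\text{ atypical}}w_n\mathbb E_nk_n(Z).$$
Since $H\succ0$, we can now fix $\varepsilon$ so small that, for large $N$,
$$\varepsilon\Delta+c\eta^2\le\mathcal R.\tag{20}$$

By (8), (9) and (12), $\mathcal R\le C\eta e^{-c_\varepsilon N}$. So $\eta\le Ce^{-c_\varepsilon N}$. Part (a) follows from (13) and $E_N^{\rm id}/E_N\le1/(1-\Delta)$.

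### Step 7. Atypical types, and part (b)

Constants may now depend on $\varepsilon$. For the optimal system, $|Z|\le C\sqrt N\eta<\sqrt N$. So only the types in
$$\mathcal A=\{n\text{ atypical}:|\tau_n|\le\sqrt N\}$$
contribute to $\mathcal R$. These satisfy $\mathbb E_\rho\ell=o(1)$, uniformly.

By (T), the linear map $\rho\mapsto(\mathbb E_\rho\nabla\ell,\ \mathbb E_\rho\ell)$ is injective. It sends $r$ to $(\kappa,0)$. So $r$ is the only probability vector with $\mathbb E_\rho\ell=0$ and $\mathbb E_\rho\nabla\ell\in\mathbb R\kappa$.

Let $\mathcal V$ consist of an orthonormal basis of $\kappa^\perp$ together with its negatives. By compactness there is $\gamma>0$ such that, for large $N$, every $n\in\mathcal A$ satisfies
$$\mathbb E_\rho\nabla\ell\cdot v\ge\gamma\quad\text{for some }v\in\mathcal V.$$
When $D=2$, this says that $\mathcal A$ is empty.

For such $n$ and $v$, consider the common shift $\mathbf t_{y,v}$ with $0<|y|\le y_0$, where $y_0$ is a small constant. By (15), it has $Z/y\ge\gamma/2$ and $\omega\ge1/2$. Thus $k_n(\gamma y/4)\le\omega k_n(Z)$, by (9).

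Put $F_{\mathcal A}=\sum_{n\in\mathcal A}w_nk_n$, and sum (11) over $v\in\mathcal V$. In (16) we have $\kappa\cdot v=0$, and the linear terms cancel in pairs. Hence, for $|y|\le y_0$,
$$F_{\mathcal A}(\gamma y/4)\le\sum_{v\in\mathcal V}\operatorname{Gain}(\mathbf t_{y,v})\le2D\Delta+o(1)y^2+C|y|^3.$$
Since also $F_{\mathcal A}(y)\le C|y|(1+|y|)$, we conclude that
$$F_{\mathcal A}(y)\le2D\Delta+o(1)y^2+C|y|^3\quad\text{for all real }y.$$

Put $\lambda=\varepsilon/(2D)$. By (12), (14) and (9),
$$\mathcal R\le\mathbb EF_{\mathcal A}(C\eta\,\Xi)\le\lambda\,\mathbb EF_{\mathcal A}(C\eta\,\Xi/\lambda)\le\varepsilon\Delta+o(\eta^2).$$
With (20) this gives $c\eta^2\le o(\eta^2)$, which contradicts $\eta>0$. Part (b) follows. ∎

## 5. Proof of Proposition 3

We adapt the classical uniqueness argument for Lloyd's quantizer (see Kieffer [11]). Let $f$ be the density of $L$ and fix $s\in(0,1)$. By Section 2, every minimizer of $M(s,\cdot)$ lies in the open convex set of strictly increasing thresholds in the interior of $J$.

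**Derivatives of $\ell_d$.** For a cell $(a,b)\subset J$, put $\phi(z)=e^{z-\ell_d}-1$. Then $\int_a^b\phi f=0$. At endpoints that are thresholds,
$$\partial_b\ell_d=\phi(b)f(b)/p_d>0,\qquad\partial_a\ell_d=-\phi(a)f(a)/p_d>0.$$
Since $\phi$ is increasing and $f'/f$ is nonincreasing, Chebyshev's covariance inequality gives
$$\big[\phi f\big]_a^b=p_d+\int_a^b\phi\,\frac{f'}f\,f\le p_d.$$
For an end cell, the boundary term at the end of $J$ is a nonnegative limit, and dropping it preserves the inequality. Thus
$$\sum_j\partial\ell_d/\partial t_j\le1.\tag{21}$$

This inequality is strict unless $f'/f$ is constant on the cell. Moreover, it is always strict for at least one $d$. Otherwise $\log f$ would be affine on all of $J$. Then $J$ would have a finite endpoint, and the dropped term at that endpoint would be positive.

**Critical points.** Differentiation gives
$$\frac{\partial M}{\partial t_j}=s f(t_j)\big(e^{(s-1)\ell_j}-e^{(s-1)\ell_{j+1}}\big)\big(e^{t_j}-e^{\Psi_j(t)}\big),\qquad e^{\Psi_j}=\frac{\int_{\ell_j}^{\ell_{j+1}}e^{sz}\,dz}{\int_{\ell_j}^{\ell_{j+1}}e^{(s-1)z}\,dz}.$$
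So the critical points are the fixed points of $\Psi$.

The last ratio is a weighted average of $e^z$ over $[\ell_j,\ell_{j+1}]$. Hence the partial derivatives of $\Psi_j$ in $\ell_j$ and $\ell_{j+1}$ are positive. They sum to $1$, because translating the interval translates $\Psi_j$ by the same amount.

By (21), the Jacobian $\Psi'$ is nonnegative and irreducible. Its row sums are at most $1$, and at least one is less than $1$. An average of $\Psi'$ along a segment has the same properties. By Perron–Frobenius, every such matrix has spectral radius less than $1$.

The difference of two fixed points is fixed by such an average, so it is zero. This proves uniqueness.

At the fixed point, the Hessian of $M$ is a positive diagonal matrix times $I-\Psi'$. It is therefore nonsingular and diagonally dominant, with nonnegative diagonal. Being symmetric, it is positive definite. ∎

For $D=2$ and strictly log-concave $f$, the strict form of (21) gives $\ell_1',\ell_2'<1$. This is the hypothesis of Theorem 4.

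## 6. Proof of Theorem 4

The hypothesis is a monotone hazard-ratio condition, of the kind used by Duggan and Martinelli [12] for jury voting. Say that a sensor *votes* when it sends the upper message.

### Part (a)

Sensor $i$ is *pivotal* when exactly $k-1$ other sensors vote. If this event $\Pi_i$ has positive probability, the almost surely unique best response of sensor $i$ is to vote when
$$L>\log\frac{\pi_0P(\Pi_i)}{\pi_1Q(\Pi_i)}.\tag{22}$$
If $\Pi_i$ is null, every rule is a best response. By compactness, some system of thresholds is therefore optimal.

If its decision is almost surely constant, identical constant sensors do equally well. Otherwise, call a sensor *active* if its threshold lies in the interior of $J$. The $N'$ active sensors face a $k'$-out-of-$N'$ rule with $1\le k'\le N'$. By (A), their thresholds equal the right side of (22).

For active $i$, let $F_i$ be the event that exactly $k'$ active sensors vote and $i$ is among them. Then
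$$\frac{\pi_1Q(F_i)}{\pi_0P(F_i)}=e^{u_+(t^i)}.\tag{23}$$

**The active thresholds are equal.** For active $l$, let $o_l=p_2(t^l)/p_1(t^l)$ be its odds of voting under $P$. Its odds under $Q$ are $W_lo_l$, where $W_l=e^{\ell_2(t^l)-\ell_1(t^l)}$. Choose an active $i$ with the largest $W_i$, and suppose that $t^j\ne t^i$ for some active $j$.

Exchanging both the hypotheses and the two messages negates the thresholds, while preserving each $W_l$ and the assumptions. So we may assume $t^i>t^j$. Then $o_i<o_j$ and $u_+(t^i)<u_+(t^j)$.

Let $S_a$ be the $a$-th elementary symmetric polynomial in the odds $o_l$ of the other $N'-2$ active sensors. Let $\tilde S_a$ be the same polynomial in their odds $W_lo_l$. For a constant $C_*>0$ common to $i$ and $j$, equation (23) reads
$$e^{u_+(t^i)}=C_*\,\frac{W_iW_j\,o_j\tilde S_{k'-2}+W_i\tilde S_{k'-1}}{o_jS_{k'-2}+S_{k'-1}},$$
and the same holds with $i$ and $j$ exchanged. If $k'=1$ or $k'=N'$, one term vanishes in both the numerator and the denominator. This gives $u_+(t^i)\ge u_+(t^j)$, a contradiction.

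Otherwise put
$$X=W_iW_j\frac{\tilde S_{k'-2}}{S_{k'-2}},\qquad Y=W_j\frac{\tilde S_{k'-1}}{S_{k'-1}}.$$
The ratio $S_{k'-1}/S_{k'-2}$ is homogeneous of degree one. It is nondecreasing in each variable, by Newton's inequality $S_a^2\ge S_{a-1}S_{a+1}$ applied to the remaining variables. Since $W_l\le W_i$ for every active $l$,
$$\tilde S_{k'-1}/\tilde S_{k'-2}\le W_i\,S_{k'-1}/S_{k'-2}.$$
This says that $X\ge Y$. Using first $W_i\ge W_j$ and then $o_j>o_i$, we get
$$\frac{e^{u_+(t^i)}}{C_*}\ge\frac{o_jS_{k'-2}X+S_{k'-1}Y}{o_jS_{k'-2}+S_{k'-1}}\ge\frac{o_iS_{k'-2}X+S_{k'-1}Y}{o_iS_{k'-2}+S_{k'-1}}=\frac{e^{u_+(t^j)}}{C_*}.$$
This is again a contradiction. So all active sensors share one threshold $t$.

**Every sensor is active.** A sensor that never votes is pivotal when exactly $k'-1$ active sensors vote. By (22) for the active sensors, the posterior log-odds on that event equal $-u_-(t)$. The best threshold for the silent sensor is thus $u_-(t)$.

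Now $u_-$ is strictly increasing, and it tends to $\sup J$ as its argument does, because $\ell_1\to0$. So $u_-(t)<\sup J$, and never voting is strictly suboptimal. By symmetry, so is always voting. This proves (a).

### Part (b)

Scale the noise to be standard logistic, and let the signal be $\mu>0$. Then $L$ is a continuous, strictly increasing function of the observation, so (A) holds. Thresholding the observation at $y$ gives
$$p_2=(1+e^y)^{-1},\qquad q_2=(1+e^{y-\mu})^{-1},$$
and the two densities at $y$ are $p_1p_2$ and $q_1q_2$. Hence
$$\ell_2-\ell_1=\mu,\qquad t=\ell_1+\ell_2,\qquad u_\pm(t)=\frac{\mu\mp t}2.$$
So part (a) applies.

Since $\ell_2-\ell_1$ does not depend on the threshold, the posterior log-odds of any threshold system are an increasing function of the number of votes. Its optimal fusion rule is therefore constant or $k$-out-of-$N$. Part (a) now gives $E_N^{\rm id}=E_N$. ∎

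## 7. What remains open

The proof of Theorem 2 uses compactness and gives no explicit bound on how large $N$ must be.

Condition (T) can fail when $D\ge3$, for instance at a symmetric quantizer of a symmetric model with $D$ odd. In that case we prove only the exponentially small loss of Theorem 2(a).

For one-bit Gaussian sensors with unrestricted fusion, we have not proved optimality of identical thresholds for *every* $N$. For each signal strength and prior, Theorem 2 leaves at most finitely many exceptional $N$. By Theorem 4, any exception must use a fusion rule that is not $k$-out-of-$N$.
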